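\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{ques}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\MET}{\mathrm{MET}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Exponentially improved bounds on the number of extreme metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1980, Avis and Graham, Yao and Yao showed that the cone of semimetrics on $n$ points has between $2^{(1/2-o(1))n^2}$ and $2^{2.72n^2}$ extreme rays. We prove that there is a constant $c>0$ such that, for large $n$, the number of extreme rays lies between $(2+c)^{n^2}$ and $(1+\sqrt2-c)^{n^2}$. We also show that at most $(2+o(1))^{n^2}$ of them have a bounded number of distinct distances, so these form an exponentially small minority. The proofs use the vertex count of dual transportation polyhedra, a stability lemma for metrics with many tight triangle inequalities, and the removal lemma of Ruzsa and Szemer\'edi.
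\end{abstract}

\section{Introduction}

A \emph{semimetric} on $[n]:=\{1,\dots,n\}$ assigns a number $d(u,v)=d(v,u)\ge0$ to each pair of points so that
\[
d(u,v)\le d(u,w)+d(w,v)
\]
for all distinct $u,v,w$. The semimetrics form a polyhedral cone $\MET_n$, the \emph{metric cone}. A non-zero semimetric is \emph{extreme} if it spans an extreme ray of this cone. Let $R(n)$ be the number of extreme rays. Every semimetric is a sum of extreme ones, and by linear programming duality the extreme rays index the irredundant conditions for the feasibility of a multicommodity flow. See the book of Deza and Laurent~\cite{DL} for background.

The problem of estimating $R(n)$ goes back to two papers from 1980. Graham, Yao and Yao~\cite{GYY}, in their work on the decision tree complexity of shortest paths, bounded the number of faces of the cone and obtained $R(n)\le2^{2.72n^2}$. Avis~\cite{Avis} showed that a great many graphs have an extreme path metric, which gives $R(n)\ge2^{(1/2-o(1))n^2}$. These are the best published bounds we know of. They place $R(n)^{1/n^2}$ between about $1.41$ and $6.59$. We place it strictly between $2$ and $1+\sqrt2=2.414\ldots$.

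\begin{theorem}\label{thm-main}
There is a constant $c>0$ such that, for all sufficiently large $n$,
\[
(2+c)^{n^2}\le R(n)\le(1+\sqrt2-c)^{n^2}.
\]
\end{theorem}

Our constant $c$ is very small, and we do not determine the exact growth rate of $R(n)$. However, each of the two strict inequalities passes a natural barrier. The number $1+\sqrt2$ is what a volume computation gives (see Section~\ref{sec-vol}). The number $2$ cannot be exceeded by metrics with boundedly many distances, as our second result shows. Let $R_t(n)$ be the number of extreme rays spanned by a semimetric that takes at most $t$ distinct values.

\begin{theorem}\label{thm-few}
For every fixed $t$ we have $R_t(n)\le(2+o(1))^{n^2}$. Consequently $R_t(n)\le 2^{-\Omega(n^2)}R(n)$.
\end{theorem}

We use several ideas from earlier work. Bounding the number of facets of a lattice polytope by a volume is standard; see for example Fleiner, Kaibel and Rote~\cite{FKR}. Comparing the opposite sides of a four-cycle is due to Avis~\cite{Avis}, and encoding a face by a sum of tight inequalities is due to Graham, Yao and Yao~\cite{GYY}. The lower bound rests on a theorem of Balinski and Russakoff~\cite{BR}, which is closely related to the count of vertices of generic Lipschitz polytopes by Gordon and Petrov~\cite{GP}. In Theorem~\ref{thm-few} a removal lemma turns constraints on three variables into constraints on two. The same device appears in the enumeration of maximal triangle-free graphs~\cite{BP} and of maximal sum-free sets~\cite{BLST}.

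Section~\ref{sec-overview} outlines the argument and Section~\ref{sec-tools} collects our tools. Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}. Section~\ref{sec-few} contains the proof of Theorem~\ref{thm-few} and two open questions.

\section{Background and an overview of the proof of Theorem~\ref{thm-main}}\label{sec-overview}

\subsection{Tight triples and volume}\label{sec-vol}
Put $N:=\binom n2$. An extreme semimetric is determined, up to scaling, by $N-1$ triangle inequalities that it satisfies with equality. Their coefficient vectors, together with the all-ones vector, span a simplicial cone in $\R^N$. Different extreme rays give cones with disjoint interiors. Each coefficient vector has two entries $+1$ and one entry $-1$, and integrating a suitable product density gives $R(n)\le(3+2\sqrt2+o(1))^N=(1+\sqrt2+o(1))^{n^2}$.

Almost all the mass of this density lies on quasirandom vectors. We show that if such a vector is a non-negative combination of the tight inequalities of $d$, with little cancellation, then $d$ takes only two values on almost all pairs. Few extreme rays have this form. All the others must share an exponentially small part of the mass.

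\subsection{Lower bound constructions}
Any assignment of the values $1$ and $2$ to the pairs is a metric, and this gives one bit of choice per pair. To get two bits, fix a \emph{group} of $q$ points whose mutual distances are generic and nearly equal. There are $4^{q-o(q)}$ ways to choose the distances from an outside point to the group so that tight triangles determine them up to an additive constant. Splitting all points into large groups then leads to $4^{N-o(N)}=(2-o(1))^{n^2}$ extreme rays. Only few parameters remain free in this construction, and they can be fixed by adding $O(\log n)$ points.

\subsection{Going beyond two bits per pair}
In the construction above, every tight triangle that is used contains a pair inside a group, and such pairs are rare. To do better we need tight triangles none of whose pairs is rare.

We cut the groups into \emph{clusters} of bounded size and add a set $Z$ of new points. A convexity argument assigns a cluster to each of many pairs $uv$ in $Z$, so that the triangle inequalities through $uv$ are tight only in that cluster. Inside the cluster, $d(u,v)$ can be tied to any one of $\ell$ prescribed lengths, where $\ell$ is a large constant. The main point is that this choice costs the other distances only a bounded factor. So the pair $uv$ contributes a factor of order $\ell$ instead of $4$, which is enough to pay for all the losses.

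\section{Notation and preliminaries}\label{sec-tools}

\subsection{Notation}
A \emph{triple} $T$ consists of two pairs $uw,wv$, its \emph{legs}, and the pair $uv$, its \emph{base}. Put $r_T:=e_{uw}+e_{wv}-e_{uv}\in\R^N$. For $n\ge3$ the cone $\MET_n$ is defined by the inequalities $r_T\cdot d\ge0$. The triple $T$ is \emph{tight} for $d$ if $r_T\cdot d=0$. A vector $d'$ \emph{respects} $d$ if $r_T\cdot d'=0$ for every triple $T$ that is tight for $d$.

We fix one representative $d$ of each extreme ray, and a \emph{basis} of $d$, that is, a set of $N-1$ tight triples whose vectors are linearly independent.

Functions on pairs are viewed as symmetric functions on $[n]^2$ that vanish on the diagonal. The symbol $\E$ with subscripts denotes the uniform average over the listed points. The \emph{cut norm} of $f:[n]^2\to\R$ is $\|f\|_\square:=n^{-2}\max_{S,S'}|\sum_{S\times S'}f|$. If $0\le F\le M$ and $0\le G\le M'$ are functions on $[n]$, then
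\begin{equation}\label{eq-cut}
|\E_{u,v}f(u,v)F(u)G(v)|\le MM'\|f\|_\square
\quad\text{and}\quad
\E_u|\E_vf(u,v)G(v)|\le2M'\|f\|_\square.
\end{equation}

\subsection{A volume inequality}
Let $\one\in\R^N$ be the all-ones vector.

\begin{lemma}\label{lem-vol}
For any choice of bases and any measurable $F:\R^N\to[0,\infty)$,
\[
\sum_d\int_{(0,\infty)^{N-1}}\int_0^{1/N}F\Big(\sum_T\mu_Tr_T+\lambda\one\Big)\,\mathrm d\lambda\,\mathrm d\mu\le\int_{\R^N}F,
\]
where $d$ ranges over the extreme rays and $T$ over the basis of $d$.
\end{lemma}
\begin{proof}
Since $d\cdot\one>0$, the map $(\mu,\lambda)\mapsto\xi:=\sum\mu_Tr_T+\lambda\one$ has a non-zero integer determinant. For every non-zero $d'\in\MET_n$ we have $(d'\cdot\xi)/(d'\cdot\one)\ge\lambda$, with equality exactly when $d'$ is a multiple of $d$. So $\xi$ determines $d$, and the images for different $d$ are disjoint.
\end{proof}

\subsection{Rigid systems of distances}
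Call weights on the edges of a graph \emph{generic} if their alternating sum around every even cycle is non-zero.

\begin{lemma}[Balinski and Russakoff~\cite{BR}]\label{lem-BR}
Let $w$ be generic weights on the complete bipartite graph $K_{p,p'}$, where $p,p'\ge1$, and let $o$ be a vertex. There are exactly $\binom{p+p'-2}{p-1}$ real functions $y$ on the vertices such that $y(o)=0$, every edge $xx'$ satisfies $y(x)+y(x')\ge w(x,x')$, and equality holds on the edges of a spanning tree.
\end{lemma}

If $w$ is integral then so are these functions $y$.

\begin{fact}\label{fact-ray}
Let $d$ be a semimetric and $I$ a set of pairs on which $d$ is not identically zero. Suppose that every vector that respects $d$ agrees on $I$ with a multiple of $d$. Then some extreme semimetric agrees with $d$ on $I$.
\end{fact}
Indeed, write $d$ as a sum of extreme semimetrics. Each summand respects $d$, and one of them is non-zero on $I$.

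The next lemma fixes many distances at the price of few new points. It is proved in the appendix.

\begin{lemma}\label{lem-pin}
Let $L\ge1$ be an integer, let $d$ be an integer-valued semimetric on $X$ with values at most $2^L$, and let $X_1,\dots,X_p\subseteq X$ be non-empty. Then $d$ has an extension with $O(pL)$ new points that has the following property. For every $d'$ that respects the extension there is a real $\lambda$ such that
\[
d'(x,y)=\lambda d(x,y)\quad\text{whenever }x\in X,\ i\le p,\ y\in X_i\text{ and }d(x,y)=d(x,X_i).
\]
\end{lemma}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

\subsection{The lower bound}\label{sec-lower}
Let $\ell$ be a large integer, and let $m$ and $J$ be integers that are large in terms of $\ell$. Define the constants
\[
k:=\ell^2+2\ell+3,\qquad q:=km,\qquad Y:=q2^{q^2},\qquad W_t:=10^{t+2}Y\quad(1\le t\le\ell),
\]
\[
M:=2W_\ell,\qquad P:=10M,\qquad U:=10P.
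\]
Let $n$ be sufficiently large. In this subsection $O(\cdot)$ may depend on all the constants above. Let $g$ be the largest multiple of $Jm$ with $(k+20)g\le n-\sqrt n$.

Let $C$ be a set of $kg$ points, divided into \emph{clusters} $C_1,\dots,C_g$ of size $k$. Divide the clusters into \emph{groups} of $m$ consecutive clusters, and the groups into $J$ equal \emph{classes} of consecutive groups. Let $j(\gamma)\in[J]$ be the class of $C_\gamma$. Each cluster consists of
\begin{itemize}
\item a \emph{root} and two \emph{markers}, numbered $0$ and $1$;
\item $\ell$ pairs of points called \emph{slots}, numbered $1,\dots,\ell$;
\item $\ell^2$ \emph{plain} points.
\end{itemize}
The root and the markers form the \emph{core} of the cluster.

Inside each group, put $\pi(x,x'):=0$ if $x$ and $x'$ lie in the same core. Give the other pairs distinct powers of two as values of $\pi$, with sum less than $2^{q^2}$. For distinct $x,x'$ in the same group let
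\[
w(x,x'):=\begin{cases}
\pi(x,x')+W_t&\text{if $\{x,x'\}$ is slot $t$ of a cluster},\\
\pi(x,x')-n^2&\text{if $x,x'$ lie in different clusters},\\
\pi(x,x')-n^2&\text{if one is a marker and the other is outside its core},\\
\pi(x,x')&\text{otherwise}.
\end{cases}
\]
Put $H_\gamma:=n^4-j(\gamma)n^3-U\gamma$, so that $H_\gamma-H_{\gamma+1}\ge U$. For $x\in C_\gamma$, let $h(x)$ be $H_\gamma+2P$ if $x$ is a marker, $H_\gamma+P$ if $x$ lies in a slot, and $H_\gamma$ otherwise. In all the semimetrics that we construct, the distances inside a group are
\begin{equation}\label{eq-group}
d(x,x'):=h(x)+h(x')-w(x,x').
\end{equation}

These distances are generic. Indeed, the terms $h$ cancel in an alternating sum around an even cycle. If the terms $n^2$ do not cancel, then the sum is non-zero since $n$ is large. Otherwise it is congruent modulo $Y$ to an alternating sum of values of $\pi$. The cycle does not lie in a core, so this last sum is non-zero and has absolute value less than $Y$.

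We first choose the distances between groups. Fix an order on the points of each group.

\begin{lemma}\label{lem-base}
There are at least $4^{k^2g^2/2-g^2}$ integer-valued metrics on $C$ that satisfy \eqref{eq-group} and have the following properties.

(i) Points in different groups are at distance $n^5+O(n^4)$.

(ii) Let $Q$ be a group and $u$ a point in an earlier class. Then $u$ is at distance $n^5$ from the first point of $Q$, and the pairs $xx'$ in $Q$ with $|d(u,x)-d(u,x')|=d(x,x')$ form a connected graph on $Q$.
\end{lemma}
\begin{proof}
Put points in different groups of the same class at distance $n^5$. Let $Q$ be a group in class $j$. Its distances are $s_j+O(n^2)$, where $s_j:=2n^4-2jn^3$.

Split $Q$ into non-empty sets $Q^+$ and $Q^-$, with the first point $o$ in $Q^-$. Consider functions $f$ on $Q$ with $f(o)=0$ and $f(x)-f(x')\le d(x,x')$ for $x\in Q^+$, $x'\in Q^-$, with equality on a spanning tree. We count them by Lemma~\ref{lem-BR}, with weights $-d$ and with $y=\mp f$ on $Q^\pm$. Following the tree shows that $f=O(n^2)$ on $Q^-$ and $f=s_j+O(n^2)$ on $Q^+$. Hence $f$ is $1$-Lipschitz on $Q$ and determines the splitting. The total number of such functions is
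\[
\sum_{p\ge1}\binom{q-1}{p}\binom{q-2}{p-1}=\binom{2q-3}{q-1}\ge\frac{4^q}{16q}.
\]
For each $u$ in an earlier class choose one of them, and put $d(u,x):=n^5+f(x)$ for $x\in Q$. Then (i) and (ii) hold.

The triangle inequality is clear for three points in one group or in three different groups. For two points $u,u'$ of one group and a point $x$ of another, we need $|d(u,x)-d(u',x)|\le d(u,u')$. This holds by construction if $x$ is in the same class as $u$ or in an earlier one. If $u$ is in class $j'$ and $x$ is in class $j>j'$, then the left side is at most $s_j+O(n^2)$, while the right side is $s_{j'}+O(n^2)$, which is larger.

There are $(1-1/J)k^2g^2/(2q)$ pairs $(u,Q)$. The count follows since $m$ and $J$ are large in terms of $k$.
\end{proof}

We now add a set $Z$ of $20g$ points: \emph{upper} points $u_{i,a}$ with $i\in[3g]$, $a\in[5]$, and \emph{lower} points $v_{i,a}$ with $i\in[g]$, $a\in[5]$. We call $i$ the \emph{index} of the point.

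For each $\gamma\in[g]$ we partition $Z$ into \emph{$\gamma$-blocks}. For each $i\in[g]$, the five lower points of index $i$ and the five upper points of index $i+2\gamma$ form one block. The $25$ pairs $(u,v)$ with $u$ upper and $v$ lower in this block are its \emph{couples}. Each of the remaining $10g$ upper points forms a block on its own, with no couples.

The \emph{variables} of a $\gamma$-block $B$ are the pairs $(u,x)$ with $u\in B$ and with $x\in C_\gamma$ not a marker. A \emph{filling} of $B$ gives each variable a sign $\sigma(u,x)\in\{+1,-1\}$ and an integer $y(u,x)\in[-M,M]$ so that the following hold.
\begin{itemize}
\item[(F1)] If $x$ is the root then $\sigma(u,x)=-1$ and $y(u,x)=0$.
\item[(F2)] If $\sigma(u,x)\ne\sigma(u,x')$ then $y(u,x)+y(u,x')\ge w(x,x')$.
\item[(F3)] For each couple $(u,v)$, some point $x$ in a slot has $\sigma(u,x)=+1$ and $\sigma(v,x)=-1$. Let $z(u,v)$ be the largest number such that $y(u,x)+y(v,x)\ge z(u,v)$ for all such $x$.
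\item[(F4)] Starting from the values at the root, all the numbers $y(u,x)$ and $z(u,v)$ can be found one at a time. Each step uses an inequality from (F2) or (F3) that holds with equality and has only one term not yet found.
\end{itemize}
The next lemma is the source of our gain. Its proof uses a greedy procedure of the kind familiar from transportation problems.

\begin{lemma}\label{lem-block}
There is an absolute constant $c_0>0$ such that a block with $p$ points and $r$ couples has at least $c_0\ell^{\,r-p}4^{pk}$ fillings.
\end{lemma}
\begin{proof}
Recall that $(p,r)$ is $(10,25)$ or $(1,0)$. We build fillings in four steps. At the start all variables are \emph{alive}.

\smallskip\noindent\textbf{Step 1.}
Choose distinct slots $\tau(u,v)\in[\ell]$ for the $r$ couples. Let slot $\tau(u,v)$ be $\{x,x'\}$, with its points in a fixed order. Give the variable $(u,x)$ the sign $+1$, and give all other variables of upper points in this slot the sign $-1$. Give $(v,x)$ and $(v,x')$ the sign $-1$, and give all other variables of lower points in this slot the sign $+1$. \emph{Kill} $(u,x)$ \emph{at level} $\tau(u,v)$.

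\smallskip\noindent\textbf{Step 2.}
In each other slot $t=\{x,x'\}$, choose the $2p$ signs freely. Two kinds of pairs of variables in this slot are called \emph{conflicts}:
\begin{itemize}
\item $(u,x)$ and $(u,x')$, if their signs differ; this conflict has level $t$;
\item $(u,x'')$ and $(v,x'')$, for a couple $(u,v)$ and $x''\in\{x,x'\}$, if their signs are $+1$ and $-1$ respectively; this conflict has level $\tau(u,v)$.
\end{itemize}
Conflicts of the same level are disjoint. Go through the conflicts in decreasing order of level. If both variables of a conflict are still alive, choose one of them and kill it at that level. Call the other its \emph{partner}.

\smallskip\noindent\textbf{Step 3.}
For each $u\in B$, give the root the sign $-1$ and choose signs for the plain points, so that some live variable of $u$ is positive. No slot contains two live variables of $u$ with opposite signs. So on the complete bipartite graph between the positive and the negative live variables of $u$ we have $w=\pi$, which is generic. Choose the values $y$ of these variables as in Lemma~\ref{lem-BR}, with value $0$ at the root. They satisfy $|y|\le Y$.

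\smallskip\noindent\textbf{Step 4.}
For each couple $(u,v)$, with $x,x'$ as in Step~1, put
\[
y(u,x):=w(x,x')-y(u,x'),\qquad z(u,v):=y(u,x)+y(v,x).
\]
Define the \emph{demand} of a conflict to be $w(x,x')$ for the first kind and $z(u,v)$ for the second. A conflict of level $t$ has demand within $3Y$ of $W_t$. Go through the variables killed in Step~2 in increasing order of level. Give each the demand of the conflict in which it was killed, minus the value of its partner. The partner is alive or was killed at a lower level, so its value is already defined.

\begin{claim}
The result is a filling, and different choices give different fillings.
\end{claim}
\begin{proof}
We have $W_1=1000Y$ and $W_{t+1}=10W_t$. By induction on $t$, a variable killed at level $t$ has its value in $[0.8W_t,1.1W_t]$. In particular all values lie in $[-Y,M]$.

If a variable was killed in a conflict, then the two values of that conflict sum to its demand. Any other conflict of level $t$ contains a variable killed at a higher level. Its values sum to at least $8W_t-Y$, which exceeds the demand. In a slot from Step~1, the signs impose just two inequalities among the variables of that slot, and Step~4 makes both equalities. This proves (F3), with $z$ as defined in Step~4, and it proves (F2) when $\{x,x'\}$ is a slot. Every other instance of (F2) has $w(x,x')\le Y$. It holds by Step~3 if both variables are alive, and otherwise because a killed variable has value at least $800Y$. Property (F1) is clear, and (F4) follows from the spanning trees in Step~3 and the order of Step~4.

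Finally, the filling determines $z(u,v)$ and hence $\tau(u,v)$. The size of each value shows whether the variable was killed, and at which level. So the filling determines all the choices.
\end{proof}

It remains to count the choices. Suppose that after Step~2 the point $u$ has $a\le2\ell$ live variables in slots, of which $a_+$ are positive. By Lemma~\ref{lem-BR} and Vandermonde's identity, the number of choices for $u$ in Step~3 is
\[
\sum_i\binom{\ell^2}{i}\binom{\ell^2+a-1}{i+a_+-1}=\binom{2\ell^2+a-1}{\ell^2+a_+-1}\ge\frac{c_1}{\ell}\,4^{\ell^2}2^a
\]
for an absolute constant $c_1>0$. Here we used that the lower entry is within $\ell+1$ of half the upper entry.

So we weight each outcome of Step~2 by $2$ to the number of live variables. Each killing offers two choices and halves the weight. Hence, for fixed signs, the outcomes in one slot have total weight $2^{2p}$, \emph{whatever $\tau$ is}. Summing over the signs gives $4^{2p}$. The number of fillings is therefore at least
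\[
\ell(\ell-1)\cdots(\ell-r+1)\cdot4^{2p(\ell-r)}\Big(\frac{c_1}{\ell}4^{\ell^2}\Big)^p\ge c_0\ell^{\,r-p}4^{pk}.\qedhere
\]
\end{proof}

Fix a metric on $C$ from Lemma~\ref{lem-base}, and a filling of every $\gamma$-block for every $\gamma$. If $u\in Z$ has index $i$ and $x$ is a marker with number $i'$, put $\sigma(u,x):=(-1)^{i+i'}$ and $y(u,x):=0$. Define $\psi(1):=0$ and $\psi(\gamma+1):=\psi(\gamma)-4\gamma(H_\gamma-H_{\gamma+1})$. For $u\in Z$ of index $i$ let
\[
b(u,\gamma):=i(10n^4-2H_\gamma)+\begin{cases}n^6+\psi(\gamma)&\text{if $u$ is upper},\\2n^5&\text{if $u$ is lower}.\end{cases}
\]
Extend $d$ to $C\cup Z$ by
\begin{align*}
d(u,x)&:=b(u,\gamma)+\sigma(u,x)\big(h(x)-y(u,x)\big)&&(u\in Z,\ x\in C_\gamma),\\
d(u,v)&:=\max_{x\in C}|d(u,x)-d(v,x)|&&(u,v\in Z).
\end{align*}

\begin{lemma}\label{lem-metric}
The function $d$ is an integer-valued semimetric with values at most $2n^6$. Moreover, the following hold.

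(i) The triple with base $ux$ and legs $ux',x'x$ is tight if $\sigma(u,x)=+1$, $\sigma(u,x')=-1$, and either (F2) holds with equality for $u,x,x'$, or $x$ and $x'$ lie in the same core.

(ii) Let $(u,u')$ be $(u_{i,a},u_{i+1,a})$ or $(v_{i,a},v_{i+1,a})$. Then $d(u',x)=d(u',u)+d(u,x)$ for every marker $x$ with $\sigma(u',x)=+1$.

(iii) If (F3) holds with equality for $u,v,x$, then $d(u,x)=d(u,v)+d(v,x)$.
\end{lemma}
\begin{proof}
Fix $u\in Z$. We first show that $d(u,\cdot)$ is $1$-Lipschitz on $C$. It varies by $O(n^4)$ in total, which deals with pairs in different groups. Within a group, $b(u,\gamma)$ varies by $O(n)$, so $|d(u,x)-d(u,x')|\le h(x)+h(x')+O(n)$. This deals with the pairs for which $w=\pi-n^2$. For the remaining pairs, $x$ and $x'$ lie in one cluster. If their signs agree, the difference is $O(1)$. If not, its absolute value is $h(x)+h(x')-y(u,x)-y(u,x')$. This is at most $d(x,x')$ by (F2), or because $y=w=0$ on a core. This also proves (i).

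Since $d(u,\cdot)\ge n^5$, we have $d(x,x')\le d(u,x)+d(u,x')$. It follows that for $u,v\in Z$ and $x,x'\in C$,
\[
d(u,x')-d(v,x')\le d(u,x)+d(x,x')-d(v,x')\le d(u,x)+d(v,x).
\]
So $d(u,v)\le d(u,x)+d(v,x)$. The other triangle inequalities are immediate from the definition of $d$ on $Z$.

For (ii), the difference $d(u',x)-d(u,x)$ is positive on all of $C$. It equals $10n^4+4P$ at each marker with $\sigma(u',x)=+1$. At every other point it is at most $10n^4+2P+2M$, which is smaller.

For (iii), let $(u,v)$ be a couple of a $\gamma$-block. Then $d(u,x)-d(v,x)>0$ for all $x\in C$. Put $D(\gamma'):=b(u,\gamma')-b(v,\gamma')+2H_{\gamma'}$. The indices of $u$ and $v$ differ by $2\gamma$, so
\[
D(\gamma'+1)-D(\gamma')=(4\gamma-4\gamma'-2)(H_{\gamma'}-H_{\gamma'+1}).
\]
Hence $D(\gamma')\le D(\gamma)-2U$ for $\gamma'\ne\gamma$, and outside $C_\gamma$ we have
\[
d(u,x)-d(v,x)\le D(\gamma)-2U+4P+2M<D(\gamma).
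\]
At the points of $C_\gamma$ considered in (F3), the difference equals $D(\gamma)+2P-y(u,x)-y(v,x)$, which is at least $D(\gamma)+P$. At all other points of $C_\gamma$ it is at most $D(\gamma)+2M$, because $u$ and $v$ have equal signs at each marker. So the maximum is attained exactly where (F3) holds with equality.
\end{proof}

Let $I$ consist of the pairs inside a group, the pairs of $C$ in different classes, and the pairs between $Z$ and $C$.

\begin{lemma}\label{lem-rigid}
Some extreme semimetric on $n$ points agrees with $d$ on $I$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-pin} to $C\cup Z$ with the following $q+J+12$ sets:
\begin{itemize}
\item for each $i\in[q]$, the set of the $i$th points of all groups;
\item for each class, the set of the first points of its groups;
\item the singletons formed by the ten points of index $1$ and the two markers of $C_1$.
\end{itemize}
This adds $O(\log n)$ points. Add copies of a point, at distance zero from it, until there are $n$ points. Let $d'$ respect the resulting semimetric, and take $\lambda$ from Lemma~\ref{lem-pin}. Call a pair \emph{known} if $d'=\lambda d$ on it. If two pairs of a tight triple are known, then so is the third.

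The first family of sets shows that all pairs inside groups are known. The second, with Lemma~\ref{lem-base}(ii), shows that all pairs of $C$ in different classes are known. The third shows that a pair in $C\cup Z$ is known if it contains a point of index $1$ or a marker of $C_1$.

Next we show by induction on the index that all pairs between $Z$ and the cores are known. Let $u,u'$ be as in Lemma~\ref{lem-metric}(ii), and suppose the statement holds for $u$. Applying Lemma~\ref{lem-metric}(ii) in $C_1$ shows that $uu'$ is known. Applying it in any cluster then shows that $u'x$ is known for the marker $x$ with $\sigma(u',x)=+1$. Lemma~\ref{lem-metric}(i) gives the other two points of that core.

In particular, all pairs between $Z$ and the roots are known. By (F4) and Lemma~\ref{lem-metric}(i) and (iii), so are all couples and all pairs between $Z$ and $C$. Now apply Fact~\ref{fact-ray}.
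\end{proof}

The restriction of $d$ to $I$ determines the metric on $C$ and all the fillings. The distances \eqref{eq-group} are the same for all choices, so different choices give different extreme rays.

Over all $\gamma$ there are $g^2$ blocks with ten points and $10g^2$ blocks with one point. By Lemma~\ref{lem-block}, they can be filled in at least $(c_0^{11}\ell^5)^{g^2}4^{20kg^2}$ ways. We take $\ell$ so large that $c_0^{11}\ell^5\ge4^{202}$. Then Lemma~\ref{lem-base} gives
\[
\log_4R(n)\ge\frac{k^2g^2}2+20kg^2+201g^2=\frac{(k+20)^2g^2}2+g^2=\Big(\frac12+\frac1{(k+20)^2}-o(1)\Big)n^2.
\]
This proves the lower bound in Theorem~\ref{thm-main}.

\subsection{The upper bound}\label{sec-upper}
We do not use the notation of Section~\ref{sec-lower} again. Let $L$ be a sufficiently large constant, put $\eps:=e^{-L/10}$, and let $n$ be large in terms of $L$. Implicit constants are now absolute.

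Given non-negative weights $\mu_T$ on triples, let $a(u,v)$ be the total weight of the triples that have $uv$ as a leg, and let $b(u,v)$ be the total weight of those that have $uv$ as their base. The \emph{load} of a pair is its value of $a+b$. The following stability lemma is the main step.

\begin{lemma}\label{lem-stab}
Let $d\in\MET_n$ and let $\mu$ be supported on triples that are tight for $d$. Suppose that $\|a-2\|_\square,\|b-1\|_\square\le4\eps$, and that the pairs of load greater than $L$ have total load at most $4\eps n^2$. Then there is $x\ge0$ such that the pairs with $d\notin\{x,2x\}$ have total load at most $n^2/L^3$.
\end{lemma}
\begin{proof}
Put $\delta:=\eps^{1/4}$, $\bar a:=2$ and $\bar b:=1$. We may assume $L^{100}\delta<1$. Nothing bounds the values of $d$, so estimates that hold for most pairs are not enough. We first delete some triples to get estimates for every remaining pair.

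\begin{claim}\label{cl-clean}
One can delete triples of total weight at most $\delta n^2$ so that the resulting functions $a_1,b_1$ are bounded by $L$ and have the following property. If $a_1(u,v)+b_1(u,v)>0$, then for all $f,g\in\{a,b\}$,
\begin{equation}\label{eq-codeg}
\E_wf_1(u,w)g_1(w,v)=\bar f\bar g+O(L\delta).
\end{equation}
\end{claim}
\begin{proof}
Obtain $a_0,b_0$ from $a,b$ by setting them to zero on pairs of load greater than $L$. They are within $O(\eps)$ of $\bar a,\bar b$ in cut norm. By \eqref{eq-cut},
\[
\E_{u,v}\big|\E_wf_0(u,w)g_0(w,v)-\bar f\bar g\big|=O(L\eps).
\]
Call a pair \emph{bad} if its load exceeds $L$, or if the absolute value above exceeds $\delta$ for some $f,g$. Bad pairs have total load $O(L^2\delta^3)n^2$. Delete all triples that contain a bad pair. Now every load is at most $L$.

Call a point \emph{bad} if the deleted triples through it have weight more than $\delta n$. There are $O(L^2\delta^2)n$ bad points. Delete all remaining triples through them. This removes weight $O(L^3\delta^2)n^2$ in total, and weight $O(L^3\delta^2)n\le\delta n$ through each point that is not bad.

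We have $a_1\le a_0$ and $b_1\le b_0$. If $uv$ still has positive load, then neither $uv$ nor $u$ nor $v$ is bad. So triples of weight at most $2\delta n$ were deleted through each of $u$ and $v$, and \eqref{eq-codeg} follows.
\end{proof}

From now on write $a,b$ for $a_1,b_1$. Then $\|a-2\|_\square,\|b-1\|_\square=O(\delta)$. Let $x$ be a median of $d$ with respect to the weights $a$. Put $s(u,w,v):=d(u,w)+d(w,v)-d(u,v)\ge0$ and
\[
S:=\E_{u,w,v}\,a(u,w)a(w,v)b(u,v)s(u,w,v),\qquad A:=\E_{u,v}\,a|d-x|,\qquad B:=\E_{u,v}\,b|d-2x|.
\]
It suffices to show that $A=B=0$, since the deleted triples account for load at most $3\delta n^2$.

We use the identity
\begin{equation}\label{eq-slack}
s(u,w,v)=(d(u,w)-x)+(d(w,v)-x)-(d(u,v)-2x).
\end{equation}
Summing it over the remaining tight triples with their weights gives $\E_{u,v}\,a(d-x)=\E_{u,v}\,b(d-2x)$. Now substitute \eqref{eq-slack} into $S$ and use \eqref{eq-codeg}. The main terms are $4\E_{u,v}\,a(d-x)$ and $-4\E_{u,v}\,b(d-2x)$, and they cancel. Hence
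\begin{equation}\label{eq-S}
S\le O(L\delta)(A+B).
\end{equation}
By \eqref{eq-slack} we also have $|d(u,v)-2x|\le s(u,w,v)+|d(u,w)-x|+|d(w,v)-x|$. Averaging with the same weights gives
\begin{equation}\label{eq-B}
3B\le S+6A.
\end{equation}

\begin{claim}\label{cl-A}
$A\le8L^8S$.
\end{claim}
\begin{proof}
For ordered pairs $e=(u,w)$ and $e'=(v,w')$ put $K(e,e'):=a(w,v)a(u,w')b(u,v)b(w,w')$. We have
\[
2\big(d(e)-d(e')\big)=s(u,w,v)-s(u,w',v)+s(w,u,w')-s(w,v,w').
\]
For each of these four triples, the product $a(e)a(e')K(e,e')$ contains the three factors that accompany the triple in $S$. Therefore
\[
\E_{e,e'}\,a(e)a(e')K(e,e')|d(e)-d(e')|\le2L^3S.
\]
Let $K_2(e,e''):=\E_{e'}\,a(e')K(e,e')K(e'',e')$. The triangle inequality for real numbers gives
\begin{equation}\label{eq-K2}
\E_{e,e''}\,a(e)a(e'')K_2(e,e'')|d(e)-d(e'')|\le4L^8S.
\end{equation}

Fix $e=(u,w)$ with $a(e)>0$, and write $e''=(u'',w'')$. Then $K_2(e,e'')=\E_{v,w'}\,a(v,w')F(v)G(w')$, where
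\[
F(v):=a(w,v)b(u,v)a(w'',v)b(u'',v),\qquad G(w'):=a(u,w')b(w,w')a(u'',w')b(w'',w').
\]
By \eqref{eq-cut}, $K_2(e,e'')=2\,\E_vF\cdot\E_{w'}G+O(L^8\delta)$. By \eqref{eq-codeg} and two applications of the second inequality in \eqref{eq-cut}, we have $\E_{e''}|\E_vF-4|=O(L^3\delta)$, and the same holds for $G$. So $K_2(e,e'')\ge1$ for all but a proportion $O(L^3\delta)$ of the pairs $e''$.

As $x$ is a median, the pairs $e''$ with $|d(e)-d(e'')|\ge|d(e)-x|$ carry at least half of the total weight $\E_{e''}a(e'')=2+O(\delta)$. Thus
\[
\E_{e''}\,a(e'')K_2(e,e'')|d(e)-d(e'')|\ge\tfrac12|d(e)-x|.
\]
Together with \eqref{eq-K2} this proves the claim.
\end{proof}

Combining \eqref{eq-S}, \eqref{eq-B} and Claim~\ref{cl-A} gives $S\le O(L^9\delta)S$. So $S=0$, and hence $A=B=0$.
\end{proof}

Call a semimetric \emph{nearly two-valued} if, for some $x\ge0$, it lies in $\{x,2x\}$ on all but at most $2N/L$ pairs.

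\begin{lemma}\label{lem-two}
At most $4^N$ extreme rays are nearly two-valued.
\end{lemma}
\begin{proof}
There are at most $3^N$ ways to say which pairs have value $x$, which have value $2x$, and which are exceptional. The semimetrics of a given such form make up a cone in $D\le2N/L+1$ coordinates, namely $x$ and the exceptional values. This cone is defined by inequalities whose coefficient vectors are integral and have $\ell_1$-norm at most $6$. Each of its extreme rays is cut out by $D-1$ of these inequalities, and so is the set of points of the cone at which their sum vanishes. There are at most $2^D\binom{7D}{D}\le2^{8D}$ possible sums. An extreme ray of $\MET_n$ that lies in the cone is extreme there too, and $3^N2^{8D}\le4^N$.
\end{proof}

Put $\alpha:=1/(2+\sqrt2)$ and $\beta:=\sqrt2\alpha$. Then $2\alpha+\beta=1$, $\alpha+\beta>1/2$, and $\zeta:=1/\alpha+1/\beta=3+2\sqrt2$. For $\xi\in\R^N$ with positive and negative parts $\xi^+,\xi^-$, let
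\[
\Phi(\xi):=\sum_p(\alpha\xi_p^++\beta\xi_p^-).
\]
Let $\nu$ be the probability measure with density $\zeta^{-N}e^{-\Phi}$. Under $\nu$ the coordinates are independent, $\xi_p^+$ has mean $1/(\alpha^2\zeta)=2$, and $\xi_p^-$ has mean $1/(\beta^2\zeta)=1$. Call $\xi$ \emph{typical} if

(T1) $\|\xi^+-2\|_\square\le\eps$ and $\|\xi^--1\|_\square\le\eps$;

(T2) the sum of $|\xi_p|$ over the pairs with $|\xi_p|>L/2$ is at most $\eps n^2$;

(T3) at most $N/L$ pairs have $|\xi_p|<1/L$.

\noindent The sum in (T2) has mean $O(Le^{-\alpha L/2})n^2\le\eps n^2/2$, and the count in (T3) has mean at most $N/(2L)$. The coordinates have exponential tails. So Chernoff's bound, with a union bound over the $4^n$ pairs of sets in (T1), shows that the atypical vectors have $\nu$-measure at most $e^{-\eta N}$ for some $\eta=\eta(L)>0$.

For an extreme ray $d$, give the triples of its basis independent exponential weights $\mu_T$ of mean $1$, and let $\lambda$ be uniform in $(0,1/N)$. Put
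\[
\xi:=\sum_T\mu_Tr_T+\lambda\one=a-b+\lambda\one,\qquad\kappa:=\sum_p\min\{a(p),b(p)\}.
\]
Since $\Phi(a-b)=\sum\mu_T-(\alpha+\beta)\kappa$, we have $\Phi(\xi)\le\sum\mu_T-\kappa/2+1$. So Lemma~\ref{lem-vol} gives, for every measurable $\mathcal A\subseteq\R^N$,
\begin{equation}\label{eq-main}
\sum_d\E\big[1_{\mathcal A}(\xi)e^{\kappa/2}\big]\le eN\zeta^N\nu(\mathcal A).
\end{equation}
We distinguish three types of extreme ray:

(a) $\kappa>\eps N$ with probability at least $1/3$;

(b) $\xi$ is atypical with probability at least $1/3$;

(c) neither (a) nor (b) holds.

\noindent By \eqref{eq-main}, at most $3eN\zeta^Ne^{-\eps N/2}$ rays have type (a), and at most $3eN\zeta^Ne^{-\eta N}$ have type (b).

Let $d$ have type (c), and fix an outcome in which $\kappa\le\eps N$ and $\xi$ is typical. On each pair, $|a-\xi^+|$ and $|b-\xi^-|$ are at most $\min\{a,b\}+\lambda$. So (T1) gives $\|a-2\|_\square,\|b-1\|_\square\le4\eps$. Also $a+b\le|\xi|+2\min\{a,b\}+\lambda$. Hence a pair with load greater than $L$ and $|\xi|\le L/2$ has load at most $4\min\{a,b\}+2\lambda$. By (T2), the pairs of load greater than $L$ have total load at most $\eps n^2+4\kappa+2\le4\eps n^2$.

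Thus Lemma~\ref{lem-stab} applies. By (T3), all but $N/L$ pairs have load at least $1/(2L)$. So $d\in\{x,2x\}$ on all but $N/L+2n^2/L^2\le2N/L$ pairs, that is, $d$ is nearly two-valued. By Lemma~\ref{lem-two},
\[
R(n)\le4^N+3eN\zeta^N\big(e^{-\eps N/2}+e^{-\eta N}\big).
\]
Since $\zeta=(1+\sqrt2)^2$, this completes the proof of Theorem~\ref{thm-main}.

\section{Extreme metrics with few distances}\label{sec-few}

We use the triangle removal lemma in the following form, obtained by applying the usual statement to a tripartite graph on three copies of $[n]$.

\begin{lemma}[Ruzsa and Szemer\'edi~\cite{RS}]\label{lem-RS}
For every $\eps'>0$ there is $\delta>0$ such that the following holds for large $n$. Suppose that $G_1,G_2,G_3$ are graphs on $[n]$, and that at most $\delta n^3$ ordered triples $(u,w,v)$ have $uw\in G_1$, $wv\in G_2$ and $uv\in G_3$. Then some set of at most $\eps'n^2$ pairs contains a pair of each such triple.
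\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-few}]
Fix a small $\eps>0$, and take $\delta$ from Lemma~\ref{lem-RS} for $\eps':=\eps/(9t^2)$. Let $d$ be extreme with at most $t$ values. Call a pair \emph{rich} if at least $\delta n$ points form a tight triple with it, and \emph{poor} otherwise.

Classify the tight triples that contain a poor pair by the lengths of their legs and the position of a poor pair. There are at most $3t^2$ classes, and Lemma~\ref{lem-RS} applies to each of them. So a set $S_1$ of at most $\eps N$ pairs meets all these triples.

There is also a set $S_2$ of at most $2\eps N$ pairs such that every rich pair lies in a tight triple whose other two pairs are in $S_2$. Indeed, a random set of density $\eps$ fails for a given rich pair with probability at most $(1-\eps^2)^{\delta n}$.

Put $S:=S_1\cup S_2$. The vectors of the tight triples that meet $S$, together with the unit vectors of $S$, span the unit vectors of all rich pairs. Hence they span the vectors of all tight triples. So $d$ has a basis in which at most $|S|$ triples avoid $S$.

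For fixed $S$, define
\[
\Psi(\xi):=\frac12\sum_{p\notin S}|\xi_p|+\eps\sum_{p\in S}|\xi_p|.
\]
Then $\Psi(r_T)\le1+\eps$ if $T$ meets $S$, and $\Psi(r_T)=3/2$ otherwise. Apply Lemma~\ref{lem-vol} to $e^{-\Psi}$ and use the triangle inequality for $\Psi$. It follows that at most
\[
eN(1+\eps)^N(3/2)^{|S|}\cdot4^N(2/\eps)^{|S|}
\]
rays give rise to $S$. Sum over the sets $S$ of at most $3\eps N$ pairs, and let $\eps\to0$. We obtain $R_t(n)\le4^{N+o(N)}$. The second assertion now follows from Theorem~\ref{thm-main}.
\end{proof}

Two questions remain open. We know of no candidate for the answer to the first.

\begin{ques}
Does $R(n)^{1/n^2}$ converge, and if so, to what value in $(2,1+\sqrt2)$?
\end{ques}

\begin{ques}
How many distinct distances does a typical extreme semimetric on $n$ points have?
\end{ques}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem-pin}]
First add points $z_t$ for $t\in\{0,1,2,4,\dots,2^{L-1}\}$, with $d(z_t,z_{t'}):=|t-t'|$ and $d(z_t,x):=2^L$ for $x\in X$. Call the resulting semimetric space $X^+$, and put $\rho:=2^{L+10}$.

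We carry out the following construction separately for each $i\le p$. Define $f(x):=d(x,X_i)$ for $x\in X$ and $f(z_t):=t$. Put
\[
f_L:=f,\qquad f_{j-1}:=|f_j-2^{j-1}|\quad(0\le j\le L).
\]
All these functions are $1$-Lipschitz on $X^+$. For $j\ge0$ the function $f_j$ takes integer values in $[0,2^j]$, and $f_{-1}\equiv1/2$.

For each symbol $\varphi=\pm f_j$ with $-1\le j\le L$, and each $s\in\{1,3,5\}$, add a \emph{hub} $h=[\varphi,s]$ and let $F_h:=\varphi+s\rho$. Add one more hub $*$, with $F_*\equiv\rho$. Join each hub $h$ to every $x\in X^+$ by an edge of length $F_h(x)$. Add the following edges between hubs:
\begin{itemize}
\item[(1)] from $[\varphi,3]$ to $[\varphi,1]$ and to $[\varphi,5]$, of length $2\rho$;
\item[(2)] from $[f_j,1]$ to $[-f_j,1]$, of length $2\rho$;
\item[(3)] from $*$ to $[\pm f_{-1},1]$, of length $2\rho\pm1/2$;
\item[(4)] for $j\ge0$, from $[f_j,3]$ to $[f_{j-1},1]$, of length $2\rho+2^{j-1}$, and from $[f_j,3]$ to $[-f_{j-1},5]$, of length $2\rho-2^{j-1}$.
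\end{itemize}
For every $x\in X^+$, the length of each such edge $hh'$ lies between $|F_h(x)-F_{h'}(x)|$ and $F_h(x)+F_{h'}(x)$. The edges in (1) attain the lower bound for all $x$, and those in (2) and (3) attain the upper bound for all $x$. The two edges in (4) attain the lower bound when $f_j(x)\ge2^{j-1}$ and when $f_j(x)\le2^{j-1}$, respectively.

Take all these edges, for all $i$, together with the complete graph on $X^+$. We claim that every edge is a shortest path between its ends. If not, take a path with as few edges as possible that is shorter than the edge joining its ends. Every point of $X^+$ is adjacent to all other vertices, and every triangle that meets $X^+$ satisfies the triangle inequalities. So the path consists of hubs only. But two edges between hubs have total length more than $3\rho$, and one has length less than $3\rho$, a contradiction. Thus the path metric extends $d$ and has the prescribed values on all edges. It has $O(pL)$ new points.

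Let $d'$ respect this semimetric, and fix $i$. Write $\tilde\varphi$ for the function $d'([\varphi,1],\cdot)$ on $X^+$, taken modulo additive constants. By (1), the hubs $[\varphi,3]$ and $[\varphi,5]$ give the same function. By (2), the function belonging to $-f_j$ is $-\tilde f_j$. By (3), $\tilde f_{-1}=-\tilde f_{-1}$, so $\tilde f_{-1}$ is constant. By (4),
\[
\tilde f_j-\tilde f_{j-1}\text{ is constant on }\{f_j\ge2^{j-1}\},\qquad
\tilde f_j+\tilde f_{j-1}\text{ is constant on }\{f_j\le2^{j-1}\}.
\]
For $j=0$ this says that $\tilde f_0=\lambda f_0$ for some $\lambda$. If $j\ge1$ and $\tilde f_{j-1}=\lambda f_{j-1}$, then $\tilde f_j-\lambda f_j$ is constant on each of the two sets. Both sets contain $z_{2^{j-1}}$, since $f_j(z_{2^{j-1}})=2^{j-1}$. So $\tilde f_j=\lambda f_j$, and by induction $\tilde f=\lambda f$.

Now suppose that $f(x)-f(y)=d(x,y)$, and let $h:=[f,1]$. Then $d(h,x)=d(h,y)+d(y,x)$, so $d'(x,y)=\lambda d(x,y)$. This applies to the pair $z_1z_0$, which shows that $\lambda=d'(z_0,z_1)$ does not depend on $i$. It also applies to every pair in the statement of the lemma.
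\end{proof}

\end{document}
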